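\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short analytic proof for a multivalued\\ Dirichlet--Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorem of Maticiuc and R\u{a}\c{s}canu on existence and uniqueness of a viscosity solution of
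\[
\left\{
\begin{array}{ll}
\partial_tu-\cL_tu+\partial\varphi(u)\ni f(t,x,u,\sigma^*\nabla u), & t>0,\ x\in\D,\\[1mm]
\partial u/\partial n+\partial\psi(u)\ni g(t,x,u), & t>0,\ x\in\partial\D,\\[1mm]
u(0,\cdot)=h,
\end{array}
\right.
\]
where $\cL_t$ generates a possibly degenerate diffusion and $\varphi,\psi$ are convex. Replacing a subsolution $u$ by $u+\kappa u^2/2$ gives a comparison principle that needs neither of the two additional hypotheses of the original uniqueness theorem. Existence then follows from Perron's method and two explicit barriers. We assume $h(\Db)\subset\Dom\psi$. The original proof uses this condition, but the original statement imposes it only on $\partial\D$, and we show that in that form the statement is false.
\end{abstract}

\noindent\textbf{AMS Classification subjects:} 35D40, 35K85, 35K65, 35B51.

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, backward stochastic differential equations have been a standard way to construct viscosity solutions of semilinear equations. Pardoux and Zhang \cite{PZ} treated nonlinear Neumann conditions in this way, and Pardoux and R\u{a}\c{s}canu \cite{PR98} treated equations with a subdifferential term. Maticiuc and R\u{a}\c{s}canu \cite{MR} allowed subdifferentials both in the equation and in the boundary condition. Their main result is the existence and uniqueness of a viscosity solution of the resulting parabolic variational inequality (PVI).

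The existence proof in \cite{MR} solves a backward stochastic variational inequality along a reflected diffusion, by Yosida approximation, and then verifies that the associated Feynman--Kac function solves the PVI. The argument for the continuity of this function had a gap. It was filled in \cite{MR16} when $g$ is Lipschitz and $f$ does not depend on the gradient, and in \cite{PR17} for general $f$ and $g$, under a variant of the hypotheses. Uniqueness is proved in \cite{MR} by a separate comparison argument, which assumes in addition that
\begin{equation}\label{extra}
g(t,x,\cdot)\text{ is decreasing},\qquad |f(t,x,r,z)-f(t,y,r,z)|\le \mathbf m\big(|x-y|(1+|z|)\big)
\end{equation}
for some modulus $\mathbf m$.

Our aim is to obtain existence, continuity and uniqueness from a single comparison argument. Since existence is asserted without \eqref{extra}, this argument must not use \eqref{extra} either. An exponential weight removes the first condition. To remove the second, we replace the subsolution $u$ by $u+\kappa u^2/2$. This adds a positive multiple of $|\sigma^*\nabla u|^2$ to the differential inequality, so the gradient argument of $f$ stays bounded when the variables are doubled, and continuity of $f$ is enough. The multivalued terms only improve under this change, because $r\,\partial\varphi(r)$ and $r\,\partial\psi(r)$ are nonnegative. The compatibility assumptions of \cite{MR} are used once, to show that certain constants are barriers. Apart from elementary facts on jets and convex functions, the only result we quote is the Crandall--Ishii lemma, which \cite{MR} also uses. No probability is involved, and we do not reprove the stochastic representation.

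One correction is unavoidable. The existence theorem of \cite{MR} requires $h(x)\in\Dom\psi$ only for $x\in\partial\D$, and Example \ref{ex} shows that there may then be no solution. We require it for all $x\in\Db$, as the proof in \cite{MR} does implicitly and \cite{PR17} does explicitly. We also prove that the statement holds as printed when the diffusion is nondegenerate in the normal direction.

The individual techniques are known. Perron's method for viscosity solutions is due to Ishii \cite{I87}. The doubling of variables at the boundary follows \cite[Theorem 7.5]{CIL}, with a slope of $\psi$ inserted in the penalization as in \cite{MR}; see \cite{I91,B93} for the general theory with continuous boundary operators. Changes of unknown that produce a square of the gradient are familiar from equations with quadratic growth \cite{BM,K}. For problems without boundary, Ren, Touzi and Zhang \cite{RTZ} proved comparison without a modulus condition on $f$, by probabilistic means and for a notion of solution with more test functions.

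Section 2 contains the statements, the comparison principle and the proof of uniqueness. The barriers are built in Section 3, and existence is proved in Section 4.

\section{Main results}

Let $\D=\{\ell<0\}\subset\R^d$ be bounded and connected, with boundary $\partial\D=\{\ell=0\}$, where $\ell\in C_b^3(\R^d)$ and $|\nabla\ell|=1$ on $\partial\D$. Thus $\partial/\partial n=\langle\nabla\ell,\nabla\rangle$, and Taylor's formula gives
\begin{equation}\label{sphere}
\langle\nabla\ell(x),y-x\rangle\le C_\ell\,|x-y|^2\qquad(x\in\partial\D,\ y\in\Db).
\end{equation}
With $\cL_tv=\frac12\Tr(\sigma\sigma^*(t,x)D^2v)+\langle b(t,x),\nabla v\rangle$, the problem is
\begin{equation}\label{pvi}
\left\{
\begin{array}{ll}
\partial_tu-\cL_tu+\partial\varphi(u)\ni f(t,x,u,\sigma^*\nabla u), & t>0,\ x\in\D,\\[1mm]
\partial u/\partial n+\partial\psi(u)\ni g(t,x,u), & t>0,\ x\in\partial\D,\\[1mm]
u(0,x)=h(x), & x\in\Db.
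\end{array}
\right.
\end{equation}
The following assumptions are equivalent to those of the existence theorem in \cite{MR}.

\begin{itemize}
\item[(I)] The functions $b$, $\sigma$ (with values in $\R^d$, $\R^{d\times d}$) and the real functions $f,g,h$ are continuous. For each $T>0$ there are $L,\alpha,\beta,\gamma\ge0$ such that, for $t\le T$, the functions $b,\sigma$ are $L$-Lipschitz in $x$, the function $f(t,x,r,z)$ is $\beta$-Lipschitz in $z$, the maps
\[
r\mapsto f(t,x,r,z)-\alpha r,\qquad r\mapsto g(t,x,r)-\alpha r
\]
are nonincreasing, and $|f(t,x,r,0)|,\ |g(t,x,r)|\le\gamma(1+|r|)$. Here $x\in\Db$ for $f$ and $x\in\partial\D$ for $g$.

\item[(II)] The functions $\varphi,\psi:\R\to[0,+\infty]$ are convex and lower semicontinuous, and $\varphi(0)=\psi(0)=0$.

\item[(III)] We have $h(\Db)\subset\Dom\varphi$ and $h(\partial\D)\subset\Dom\psi$, where $\Dom\varphi=\{\varphi<\infty\}$. For all $\eps>0$ and all values of the arguments, the compatibility assumptions
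\begin{equation}\label{comp}
\begin{aligned}
\nabla\varphi_\eps(r)\,g(t,x,r)&\le[\nabla\psi_\eps(r)\,g(t,x,r)]^+,\\
\nabla\psi_\eps(r)\,f(t,x,r,z)&\le[\nabla\varphi_\eps(r)\,f(t,x,r,z)]^+
\end{aligned}
\end{equation}
hold. Here $\nabla\varphi_\eps(r)$ is the unique $\xi$ with $\xi\in\partial\varphi(r-\eps\xi)$, and likewise for $\psi$.
\end{itemize}

We extend the one-sided derivatives $\varphi'_\pm$ by $+\infty$ to the right of $\Dom\varphi$ and by $-\infty$ to its left. Then $\varphi'_-$ is lower semicontinuous, $\varphi'_+$ is upper semicontinuous, and
\begin{equation}\label{mono}
\varphi'_-(r)\le\varphi'_+(r)\le\varphi'_-(s)\quad(r<s),\qquad \varphi'_-(0)\le0\le\varphi'_+(0).
\end{equation}
The same holds for $\psi$. Put
\begin{align*}
V(t,x,r,p,q,X)&=p-\tfrac12\Tr(\sigma\sigma^*(t,x)X)-\langle b(t,x),q\rangle-f(t,x,r,\sigma^*(t,x)q),\\
B(t,x,r,q)&=\langle\nabla\ell(x),q\rangle-g(t,x,r).
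\end{align*}
Define $E_\pm=V+\varphi'_\pm(r)$ for $x\in\D$, and for $x\in\partial\D$ define
\[
E_-=\min\{V+\varphi'_-(r),\,B+\psi'_-(r)\},\qquad E_+=\max\{V+\varphi'_+(r),\,B+\psi'_+(r)\}.
\]
As functions of all their arguments, $E_-$ is lower and $E_+$ is upper semicontinuous.

We write $\cP^{2,+}u(t,x)$ and $\cP^{2,-}u(t,x)$ for the parabolic superjet and subjet relative to $\Db$, as in \cite[Section 8]{CIL}.\footnote{In \cite{MR} the matrices in the jets are described as nonnegative. We read this as a slip, since the uniqueness proof there uses arbitrary symmetric matrices, as does \cite{CIL}.} Equivalently, they consist of the triples $(\partial_t\chi,\nabla\chi,D^2\chi)(t,x)$, where $\chi\in C^{1,2}$ touches $u$ locally at $(t,x)$ from above, respectively from below. The closures $\overline\cP^{2,\pm}u(t,x)$ consist of the limits of jets at points $(t_i,x_i)\to(t,x)$ with $u(t_i,x_i)\to u(t,x)$.

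\begin{definition}[\cite{MR}]
A continuous function $u:[0,\infty)\times\Db\to\R$ is a \emph{viscosity solution} of \eqref{pvi} if $u(0,\cdot)=h$ and the following hold for all $t>0$ and $x\in\Db$. The value $u(t,x)$ lies in $\Dom\varphi$, it lies in $\Dom\psi$ if $x\in\partial\D$, and
\begin{align}
E_-(t,x,u(t,x),p,q,X)&\le0\quad\text{for all }(p,q,X)\in\cP^{2,+}u(t,x),\label{sub}\\
E_+(t,x,u(t,x),p,q,X)&\ge0\quad\text{for all }(p,q,X)\in\cP^{2,-}u(t,x).\label{super}
\end{align}
\end{definition}

\begin{theorem}[Existence]\label{existence}
Assume {\rm(I)--(III)} and $h(\Db)\subset\Dom\psi$. Then \eqref{pvi} has a viscosity solution.
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniqueness}
Assume {\rm(I)} and {\rm(II)}. Then \eqref{pvi} has at most one viscosity solution.
\end{theorem}

The condition $h(\Db)\subset\Dom\psi$ is missing from \cite[Theorem 5]{MR}. The proof given there needs it: it applies \cite[Theorem 9]{MR}, which requires $\psi$ of the terminal value to be integrable, and for a diffusion started from $x\in\Db$ at the terminal time this value is $h(x)$. The condition cannot simply be dropped.

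\begin{example}\label{ex}
Let $\D=(-1,1)$, $\sigma=0$, $b(t,x)=-x$, $f=g=0$, $\varphi=0$ and $h(x)=1-x^2$. Let $\psi$ be $0$ on $(-\infty,0]$ and $+\infty$ elsewhere. Then (I)--(III) hold, and the equation in $\D$ is $\partial_tu+x\partial_xu=0$. Suppose that $u$ is a viscosity solution. On $[0,T)\times\D$, the function
\[
\chi=1-x^2e^{-2t}-\frac{\eps}{1-x^2}-\frac{\eps}{T-t}
\]
satisfies $\partial_t\chi+x\partial_x\chi<0$. The difference $u-\chi$ attains a minimum, and by \eqref{super} it does so at $t=0$, where it is positive. Letting $\eps\downarrow0$ and then $x\to1$, we get $u(t,1)\ge1-e^{-2t}>0$ for $0<t<T$. Thus $u(t,1)\notin\Dom\psi$, a contradiction.
\end{example}

From now on we assume (I) and (II), fix $T>0$, and write $Q=[0,T)\times\Db$ and $\Sigma=(0,T)\times\partial\D$.

\begin{definition}
A \emph{subsolution} is a bounded upper semicontinuous function on $Q$ that satisfies \eqref{sub} for $0<t<T$ and is at most $\sup\Dom\psi$ on $\Sigma$. A \emph{supersolution} is a bounded lower semicontinuous function on $Q$ that satisfies \eqref{super} for $0<t<T$ and is at least $\inf\Dom\psi$ on $\Sigma$.
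\end{definition}

By the semicontinuity of $E_\pm$, the inequalities \eqref{sub} and \eqref{super} extend to the closures of the jets. We will use the following case of the Crandall--Ishii lemma. It is \cite[Theorem 3.2]{CIL}, applied in the variables $(t,x)$ with $\eps=1/j$, keeping only the spatial blocks of the matrices.

\begin{lemma}[Crandall--Ishii]\label{CI}
Let $u_1$ and $-u_2$ be upper semicontinuous on $(0,T)\times\Db$, and let $j,m>0$. Suppose that
\[
u_1(t,x)-u_2(s,y)-\tfrac j2|x-y|^2-\tfrac m2(t-s)^2
\]
has a local maximum at $(t,x,s,y)$, and put $p=m(t-s)$, $q=j(x-y)$. Then there are $X,Y$ with $(p,q,X)\in\overline\cP^{2,+}u_1(t,x)$, $(p,q,Y)\in\overline\cP^{2,-}u_2(s,y)$ and
\[
\langle Xe,e\rangle-\langle Ye',e'\rangle\le3j|e-e'|^2\qquad(e,e'\in\R^d).
\]
\end{lemma}

One weight will serve for both comparison and barriers. Put $\cM\chi=\partial_t\chi-\cL_t\chi-\beta|\sigma^*\nabla\chi|$. Given $k>0$, let $w=e^{\lambda t+2k\ell(x)}$ with $\lambda\ge0$. Then $\cM w\ge(\lambda-C_k)w$ and $w\ge e^{2k\min_{\Db}\ell}$ on $Q$, where $C_k$ does not depend on $\lambda$. On $\Sigma$ we have $\partial w/\partial n=2kw$ and $w\ge1$. So for $\lambda$ large,
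\begin{equation}\label{weight}
\cM w\ge k(1+w)\ \text{ on }Q,\qquad \frac{\partial w}{\partial n}\ge k(1+w)\ \text{ on }\Sigma,\qquad 0<w(0,\cdot)\le1.
\end{equation}

\begin{proposition}[Comparison]\label{comparison}
If $u$ is a subsolution, $v$ is a supersolution and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ on $Q$.
\end{proposition}

\begin{proof}
\emph{Step 1: change of unknown.} Let $R>\sup|u|$ and $0<\kappa\le1/(2R)$. Put $\theta(r)=r+\kappa r^2/2$ and $U=\theta(u)$. We claim that there is $C=C(R,\beta,\gamma)$ such that, for $t>0$, $(p,q,X)\in\overline\cP^{2,+}U(t,x)$ and $r=u(t,x)$,
\begin{align}
\text{either}\quad&V(t,x,r,p,q,X)+\varphi'_-(r)+\tfrac\kappa9|\sigma^*(t,x)q|^2\le C\kappa,\label{alt1}\\
\text{or}\quad&x\in\partial\D\ \text{ and }\ B(t,x,r,q)+\psi'_-(r)\le C\kappa.\label{alt2}
\end{align}
This alternative passes to limits, so we may assume that the jet comes from a function $\chi$ touching $U$ from above. Then $\zeta=\theta^{-1}(\chi)$ touches $u$ from above. With $a=1+\kappa r\in[\frac12,\frac32]$,
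\[
p=a\,\partial_t\zeta,\qquad q=a\nabla\zeta,\qquad X=aD^2\zeta+\kappa\,\nabla\zeta\otimes\nabla\zeta .
\]
By \eqref{mono}, $a\varphi'_-(r)\ge\varphi'_-(r)$ and $a\psi'_-(r)\ge\psi'_-(r)$. Apply \eqref{sub} to $\zeta$ and multiply by $a$. If the boundary inequality holds, we get \eqref{alt2}, since $|a-1|\le\kappa R$. Otherwise, with $z=\sigma^*(t,x)q$,
\[
V(t,x,r,p,q,X)+\varphi'_-(r)+\frac{\kappa|z|^2}{2a^2}\le af(t,x,r,z/a)-f(t,x,r,z)\le C'\kappa(1+|z|),
\]
where $C'=C'(R,\beta,\gamma)$ by (I). Since $1/(2a^2)\ge2/9$, Young's inequality gives \eqref{alt1}.

\medskip
\emph{Step 2: a touching point.} Suppose that $u>v$ somewhere. Take $w$ as in \eqref{weight} with $k=\alpha+2$, and put $\omega=w/(T-t)$. Then $M_0=\sup_Q(u-v)/\omega$ is positive. Fix $\kappa$ so small that also
\[
(C+R^2)\kappa<M_0\inf_Q\omega .
\]
Since $U\ge u$, and $\omega\to\infty$ as $t\uparrow T$, the function $(U-v)/\omega$ attains a maximum $M\ge M_0$ at some $(\hat t,\hat x)\in Q$. A hat will denote the value of a function at this point. Put
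\[
W=M\omega+(t-\hat t)^2+|x-\hat x|^4 .
\]
Then $U-v-W\le0$, with equality only at $(\hat t,\hat x)$. As $\hat W>(C+R^2)\kappa$ and $\hat u-\hat v=\hat W-\kappa\hat u^2/2$,
\begin{equation}\label{gap}
0<\hat u-\hat v\le\hat W,\qquad C\kappa<\hat W .
\end{equation}
In particular $\hat t>0$. By \eqref{weight}, at $(\hat t,\hat x)$ we have
\begin{equation}\label{strict}
\cM W\ge(\alpha+2)\hat W,\qquad\text{and}\qquad \frac{\partial W}{\partial n}\ge(\alpha+2)\hat W\ \text{ if }\hat x\in\partial\D .
\end{equation}
If $\hat x\in\D$, put $c=0$. If $\hat x\in\partial\D$, then $\inf\Dom\psi\le\hat v<\hat u\le\sup\Dom\psi$, so $\mu=\psi'_+((\hat u+\hat v)/2)$ is finite, and we put
\[
c=g(\hat t,\hat x,\hat v)-\mu-\hat W .
\]

\emph{Step 3: doubling the variables.} Let $N$ be a compact neighbourhood of $(\hat t,\hat x)$ in $(0,T)\times\Db$. For $j\ge1$, let $(t_j,x_j,s_j,y_j)$ maximize
\[
(U-W-c\ell)(t,x)-(v-c\ell)(s,y)-\tfrac j2|x-y|^2-\tfrac{m_j}2(t-s)^2
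\]
over $N\times N$, where $m_j\ge j$ is chosen below. The maximum is nonnegative, so the two penalty terms are bounded independently of $j$ and $m_j$. By uniform continuity of $b$ and $\sigma$, we can therefore take $m_j$ so large that
\[
\Delta_j:=|b(t_j,x_j)-b(s_j,y_j)|+\|\sigma(t_j,x_j)-\sigma(s_j,y_j)\|\le2L|x_j-y_j|+1/j ,
\]
where $\|\cdot\|$ is the Frobenius norm. Along any convergent subsequence, $(t_j,x_j)$ and $(s_j,y_j)$ have the same limit. By semicontinuity, the upper limit of the penalty is at most the value of $U-v-W$ there. Hence both sequences tend to $(\hat t,\hat x)$, the penalty tends to $0$, and $U(t_j,x_j)-v(s_j,y_j)\to\hat U-\hat v$. Using semicontinuity again, and putting $q_j=j(x_j-y_j)$, we obtain
\[
u_j:=u(t_j,x_j)\to\hat u,\quad v_j:=v(s_j,y_j)\to\hat v,\quad j|x_j-y_j|^2\to0,\quad j\Delta_j^2+|q_j|\Delta_j\to0 .
\]
For large $j$, Lemma \ref{CI} gives $p_j,X_j,Y_j$ such that
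\begin{align*}
(p_j+\partial_tW,\ q_j+\nabla W+c\nabla\ell,\ X_j+D^2W+cD^2\ell)&\in\overline\cP^{2,+}U(t_j,x_j),\\
(p_j,\ q_j+c\nabla\ell,\ Y_j+cD^2\ell)&\in\overline\cP^{2,-}v(s_j,y_j),
\end{align*}
where the derivatives are evaluated at the respective points. Summing its matrix inequality over the columns of $\sigma$, we get
\begin{equation}\label{trace}
\Tr(\sigma\sigma^*(t_j,x_j)X_j)-\Tr(\sigma\sigma^*(s_j,y_j)Y_j)\le3j\Delta_j^2\to0 .
\end{equation}

\emph{Step 4: the boundary inequalities fail for large $j$.} There is nothing to prove if $\hat x\in\D$, so let $\hat x\in\partial\D$. For large $j$ we have $\psi'_+(v_j)\le\mu\le\psi'_-(u_j)$. If $x_j\in\partial\D$, then \eqref{sphere}, \eqref{strict}, \eqref{gap} and (I) show that the left side of the inequality in \eqref{alt2} is at least
\begin{align*}
(\alpha+2)\hat W+c-g(\hat t,\hat x,\hat u)+\mu-o(1)
&=(\alpha+1)\hat W+g(\hat t,\hat x,\hat v)-g(\hat t,\hat x,\hat u)-o(1)\\
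&\ge\hat W-o(1)>C\kappa .
\end{align*}
If $y_j\in\partial\D$, then \eqref{sphere} gives
\[
B(s_j,y_j,v_j,q_j+c\nabla\ell(y_j))+\psi'_+(v_j)\le c-g(\hat t,\hat x,\hat v)+\mu+o(1)=-\hat W+o(1)<0 .
\]
So for large $j$ the jet of $U$ satisfies \eqref{alt1}, and the jet of $v$ satisfies $V+\varphi'_+(v_j)\ge0$.

\medskip
\emph{Step 5: conclusion.} These two inequalities and $v_j<u_j$ give $-\infty<\varphi'_+(v_j)\le\varphi'_-(u_j)<\infty$. Put
\[
z_j=\sigma^*(q_j+\nabla W+c\nabla\ell)\ \text{ at }(t_j,x_j),\qquad z_j'=\sigma^*(q_j+c\nabla\ell)\ \text{ at }(s_j,y_j).
\]
Since $|q_j|\Delta_j\to0$, we have $z_j-z_j'\to(\sigma^*\nabla W)(\hat t,\hat x)$. Subtracting the two inequalities and using \eqref{trace}, we find
\[
(\partial_tW-\cL_tW)(\hat t,\hat x)+\tfrac\kappa9|z_j|^2\le C\kappa+f(t_j,x_j,u_j,z_j)-f(s_j,y_j,v_j,z_j')+o(1).
\]
The right side is $O(1+|z_j|)$, so \emph{the sequence $z_j$ is bounded}. Pass to a subsequence along which it converges. Continuity of $f$ and (I) then give
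\[
\cM W(\hat t,\hat x)\le C\kappa+\alpha(\hat u-\hat v)<(\alpha+1)\hat W ,
\]
which contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
For every $T$, the restriction to $Q$ of a viscosity solution is both a subsolution and a supersolution. Apply Proposition \ref{comparison}.
\end{proof}

\section{Barriers}

In this section and the next we also assume (III). The substitution
\[
(u,\ h,\ f,\ g,\ \varphi,\ \psi)\ \longmapsto\ \big(-u,\ -h,\ -f(t,x,-r,-z),\ -g(t,x,-r),\ \varphi(-r),\ \psi(-r)\big)
\]
preserves the assumptions and exchanges subsolutions with supersolutions. Each statement below therefore has a mirror image, which we use freely. For a smooth function $\chi$, we write $V[\chi]$ and $B[\chi]$ for $V$ and $B$ evaluated at $\chi$ and its derivatives.

\begin{remark}\label{classical}
Let $\chi\in C^{1,2}$ satisfy $V[\chi]+\varphi'_+(\chi)\ge0$ at $(t,x)$, and also $B[\chi]+\psi'_+(\chi)\ge0$ there if $x\in\partial\D$. Then $\chi$ satisfies \eqref{super} at $(t,x)$. Indeed, let $\zeta$ touch $\chi$ from below at this point. If $x\in\D$, the first derivatives agree and $D^2\zeta\le D^2\chi$. If $x\in\partial\D$, then $\partial\zeta/\partial n\ge\partial\chi/\partial n$.
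\end{remark}

The first barrier takes care of the initial condition.

\begin{lemma}\label{initial}
For each $\eps>0$ there is a continuous supersolution $v_\eps$ with $h\le v_\eps(0,\cdot)\le h+3\eps$.
\end{lemma}

\begin{proof}
Choose a polynomial $H$ with $h+\eps\le H\le h+2\eps$ on $\Db$, and put $v_\eps=H+\eps w$ with $w$ as in \eqref{weight}. Since $h(\Db)\subset\Dom\varphi$ and $h(\partial\D)\subset\Dom\psi$,
\[
\varphi'_+(v_\eps)\ge\varphi'_+\big(\min_{\Db}h+\eps\big)>-\infty\ \text{ on }Q,\qquad
\psi'_+(v_\eps)\ge\psi'_+\big(\min_{\partial\D}h+\eps\big)>-\infty\ \text{ on }\Sigma .
\]
In particular $v_\eps\ge\inf\Dom\psi$ on $\Sigma$. By (I) there is $C_\eps$, independent of $k$ and $\lambda$, such that
\begin{align*}
V[v_\eps]+\varphi'_+(v_\eps)&\ge\eps(\cM w-\gamma w)-C_\eps&&\text{on }Q,\\
B[v_\eps]+\psi'_+(v_\eps)&\ge\eps(\partial w/\partial n-\gamma w)-C_\eps&&\text{on }\Sigma .
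\end{align*}
Both right sides are nonnegative if $k=\gamma+1+C_\eps/\eps$. Now apply Remark \ref{classical}.
\end{proof}

The second barrier keeps the solution in the domains of $\varphi$ and $\psi$.

\begin{lemma}\label{constant}
Let $\eta$ be $\varphi$ or $\psi$. If $h(\Db)\subset\Dom\eta$ and $\Dom\eta$ is bounded above, then some constant $c\in\Dom\eta$ with $c\ge\max h$ is a supersolution.
\end{lemma}

\begin{proof}
Let $\bar r=\sup\Dom\eta$. If $\bar r\in\Dom\eta$, then $\eta'_+(\bar r)=+\infty$. If not, then $\eta(r)\to+\infty$ as $r\uparrow\bar r$ by lower semicontinuity, and hence $\eta'_+(r)\to+\infty$. In both cases there is $c\in\Dom\eta$ with $c\ge\max\{0,\max h\}$ and
\begin{equation}\label{large}
\max\{\varphi'_+(c),\psi'_+(c)\}\ge\gamma(1+c).
\end{equation}
Let $r>c$ and $\xi=\nabla\varphi_\eps(r)\in\partial\varphi(r-\eps\xi)$. Either $r-\eps\xi>c$, and then $\xi\ge\varphi'_+(c)$, or $\xi\ge(r-c)/\eps$. In particular $\xi\ge0$, so $\xi\le\varphi'_+(r)$. Thus
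\[
0\le\min\{\varphi'_+(c),(r-c)/\eps\}\le\nabla\varphi_\eps(r)\le\varphi'_+(r),
\]
and the same holds for $\psi$.

Suppose that $g(t,x,c)>0$. For $r>c$ close to $c$, \eqref{comp} then reads $\nabla\varphi_\eps(r)\le\nabla\psi_\eps(r)$. Letting $\eps\downarrow0$ and then $r\downarrow c$ gives $\varphi'_+(c)\le\psi'_+(c)$. By \eqref{large}, $\psi'_+(c)\ge\gamma(1+c)\ge g(t,x,c)$. If instead $g(t,x,c)\le0$, then $\psi'_+(c)\ge g(t,x,c)$ by \eqref{mono}. The same argument with the second line of \eqref{comp} gives $\varphi'_+(c)\ge f(t,x,c,0)$. Finally $c\ge0\ge\inf\Dom\psi$, and Remark \ref{classical} applies.
\end{proof}

\section{PVI: proof of the existence theorem}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\cS$ be the set of subsolutions $z$ with $z(0,\cdot)\le h$. It is nonempty, by the mirror image of Lemma \ref{initial}. Put $u=\sup\cS$, and let $u^*$ and $u_*$ be the upper and lower semicontinuous envelopes of $u$ on $Q$.

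\medskip
\emph{Step 1: bounds.} By Proposition \ref{comparison}, $u^*$ lies below the barriers of Lemmas \ref{initial} and \ref{constant}. Their mirror images are continuous and belong to $\cS$, so $u_*$ lies above them. Thus $u$ is bounded and $u_*(0,\cdot)=u^*(0,\cdot)=h$. Since $\Dom\varphi$ and $\Dom\psi$ are intervals, we also have
\begin{equation}\label{domains}
u_*,u^*\in\Dom\varphi\ \text{ on }Q,\qquad u_*,u^*\in\Dom\psi\ \text{ on }\Sigma .
\end{equation}

\emph{Step 2: $u$ is a subsolution.} Let $\chi$ touch $u^*$ from above at $P=(t,x)$, with $t>0$. After adding $(s-t)^2+|y-x|^4$ to $\chi(s,y)$, we may assume that the contact is strict in a compact neighbourhood $N$ of $P$ in $(0,T)\times\Db$. Choose $z_i\in\cS$ and $P_i\to P$ with $z_i(P_i)\to u^*(P)$, and let $P_i'$ maximize $z_i-\chi$ on $N$. For large $i$,
\[
0\ge(u^*-\chi)(P_i')\ge(z_i-\chi)(P_i')\ge(z_i-\chi)(P_i)\to0 .
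\]
Hence $P_i'\to P$ and $z_i(P_i')\to u^*(P)$. Since $E_-$ is lower semicontinuous, \eqref{sub} for $z_i$ at $P_i'$ gives \eqref{sub} for $u^*$ at $P$. Together with Step 1 this shows that $u^*\in\cS$, so $u=u^*$.

\medskip
\emph{Step 3: $u_*$ is a supersolution.} In view of \eqref{domains}, only \eqref{super} needs proof. Suppose that it fails for a function $\chi$ touching $u_*$ from below at $P=(t,x)$, with $t>0$. As before, we may assume that the contact is strict. The functions $\varphi'_+$ and $\psi'_+$ are upper semicontinuous. So there is a compact neighbourhood $N$ of $P$ in $(0,T)\times\Db$ such that, for all small $\delta>0$,
\[
V[\chi+\delta]+\varphi'_+(\chi+\delta)<0\ \text{ on }N,\qquad B[\chi+\delta]+\psi'_+(\chi+\delta)<0\ \text{ on }N\cap\Sigma ,
\]
and $\chi+\delta<u_*$ near the relative boundary of $N$. The second inequality forces $\chi+\delta\le\sup\Dom\psi$ on $N\cap\Sigma$. By \eqref{mono} and the mirror image of Remark \ref{classical}, $\chi+\delta$ satisfies \eqref{sub} in $N$.

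Define $z=\max\{u,\chi+\delta\}$ on $N$ and $z=u$ elsewhere. A function that touches a maximum of two functions from above touches one of them from above, so $z\in\cS$. Therefore $\chi+\delta\le u$ on $N$, and $\chi(P)+\delta\le u_*(P)=\chi(P)$, which is absurd.

\medskip
\emph{Step 4: conclusion.} Proposition \ref{comparison} gives $u\le u_*$, so $u$ is continuous. By Steps 1--3 it is a viscosity solution on $Q$. The solutions obtained for different $T$ agree, again by Proposition \ref{comparison}, and together they define a solution on $[0,\infty)\times\Db$.
\end{proof}

The proof of Theorem \ref{existence} is now complete. Its hypothesis $h(\Db)\subset\Dom\psi$ was used only for the second half of \eqref{domains}. When the diffusion reaches the boundary in the normal direction, a different barrier gives that conclusion, and \cite[Theorem 5]{MR} holds as printed.

\begin{proposition}
Assume {\rm(I)--(III)} and $\sigma^*\nabla\ell\ne0$ on $[0,\infty)\times\partial\D$. Then \eqref{pvi} has a viscosity solution.
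\end{proposition}

\begin{proof}
By symmetry, it suffices to show that if $\bar r=\sup\Dom\psi$ is finite, then the barrier argument of Step 1 bounds $u^*$ on $\Sigma$ from above by an element of $\Dom\psi$. Let $R=\sup|v_1|$, with $v_1$ from Lemma \ref{initial}, and fix $c_0>\max\{0,\max_{\partial\D}h\}$. Choose $\delta>0$ small and $K$ large so that, for $t\le T$ and $x$ in the strip $\{-\delta\le\ell\le0\}$,
\[
h\le c_0,\qquad \tfrac K2|\sigma^*\nabla\ell|^2+\cL_t\ell-\beta|\sigma^*\nabla\ell|\ge1 .
\]
Put $\rho=A(1-e^{K\ell})\ge0$. In the strip, $\cM\rho\ge AKe^{-K\delta}$. So for $A$ large we have $\cM\rho\ge\gamma(1+R)$ in the strip and $\rho>R$ in the rest of $\Db$.

Let $c\ge c_0$ satisfy $\psi'_+(c)\ge AK+\gamma(1+R)$. Any point where $c+\rho\le v_1$ lies in the strip and has $0\le c+\rho\le R$, so Remark \ref{classical} applies to $c+\rho$ there. Hence $\min\{v_1,c+\rho\}$ is a continuous supersolution, and it is at least $h$ at $t=0$. By comparison, $u^*\le c$ on $\Sigma$.

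If $\bar r\in\Dom\psi$, take $c=c_0>\bar r$, so that $\psi'_+(c)=+\infty$, and let $c_0\downarrow\bar r$. If not, take $c_0<\bar r$ and then $c\in(c_0,\bar r)$ close to $\bar r$.
\end{proof}

\end{document}
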